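\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\hA}{\widehat{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\EExt}{\mathcal{E}xt}
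\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\title{A short proof of generic vanishing in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Baudin's three main theorems on generic vanishing in positive characteristic: the equivalence between Cartier crystals and $V$--crystals, the description of the Frobenius stable support loci, and the effectivity of $\omega_X$ for varieties of maximal Albanese dimension. All three rest on one vanishing statement for the Poincar\'e bundle, which follows from Serre vanishing and the K\"unneth formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The situation in characteristic zero}

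Let $A$ be an abelian variety of dimension $g$, with dual $\hA$ and Poincar\'e bundle $\cP$. A coherent sheaf $\cM$ on $A$ satisfies generic vanishing if, for each $i$, the points $\alpha\in\hA$ with $H^i(A,\cM\otimes\cP_\alpha)\neq0$ form a set of codimension at least $i$. Over the complex numbers, this holds for the direct images of canonical bundles of smooth projective varieties \cite{GL87,Hac04}. By work of Hacon and Pareschi--Popa \cite{Hac04,PP11}, the condition says exactly that the symmetric Fourier--Mukai transform $\FM_A(\cM)$ is a sheaf.

\subsection{The situation in positive characteristic}

In characteristic $p>0$, direct images of canonical bundles can fail this condition \cite{HK15,Fil18}. They are however \emph{Cartier modules}, that is, coherent sheaves with a map $F_*\cM\to\cM$. Here and below we fix a power $q=p^s$, and $F$ is the $q$--power Frobenius. Hacon and Patakfalvi proved that the transform of a Cartier module is a sheaf up to nilpotence \cite[Corollary 3.1.4]{HP16} (see also \cite{WZ14}). They later proved the same for the corresponding objects on $\hA$, called \emph{$V$--modules} \cite[Theorem 5.2]{HP22}.

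Baudin \cite{Bau25a} simplified this theory and established the three theorems below, whose lettering we keep. The first one refines \cite[Theorem 1.1]{HP22} and concerns the sets
\[ W^i_F(\cM)\coloneqq\Big\{\alpha\in\hA \ \Big|\ \varprojlim_e H^i(A,F^e_*\cM\otimes\cP_\alpha)\neq0\Big\}. \]

\begin{thmletter}\label{A}
Let $\cM$ be a Cartier module on $A$. There are closed subsets $Z^i\subseteq W^i\subseteq\hA$, for $0\le i\le g$, such that:
\begin{enumerate}
\item\label{A1} $W^g\subseteq\dots\subseteq W^0$ and $Z^g\subseteq\dots\subseteq Z^0$;
\item\label{A2} $\codim W^i\ge i$ and $\codim Z^i\ge i+1$;
\item\label{A3} $q(W^i)=W^i$;
\item\label{A4} $H^0(A,\cM\otimes\cP_\alpha)\neq0$ for all $\alpha\in W^0$;
\item\label{A5} if $\widetilde{Z^i}$ is the set of $\alpha$ with $q^e\alpha\in Z^i$ for infinitely many $e$, then
\[ \Big(\bigcup_{e\ge0}(q^e)^{-1}W^i\Big)\setminus\widetilde{Z^i}\ \subseteq\ W^i_F(\cM)\ \subseteq\ \bigcup_{e\ge0}(q^e)^{-1}W^i. \]
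\end{enumerate}
Consequently, $W^i_F(\cM)$ contains the very general points of every codimension $i$ component of $(q^e)^{-1}W^i$, for each $e\ge0$. If $A$ has no supersingular factor, each component of $W^i$ is a torsion translate of an abelian subvariety.
\end{thmletter}

The second one is the structural result of the theory. A \emph{crystal} is a module considered up to nilpotence.

\begin{thmletter}\label{B}
The functors $\cH^0\FM_A$ and $\cH^0\FM_{\hA}$ induce mutually inverse contravariant equivalences between Cartier crystals on $A$ and $V$--crystals on $\hA$.
\end{thmletter}

In the third one, $S^0(X,\omega_X)$ is the stable image of the Cartier operator on $H^0(X,\omega_X)$.

\begin{thmletter}\label{C}
Let $X$ be a normal proper variety, and let $a\colon X\to A$ be generically finite onto its image. Then $H^0(X,\omega_X)\neq0$. If $A$ is ordinary, then $S^0(X,\omega_X)\neq0$.
\end{thmletter}

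\subsection{Goal of the paper and method}

We derive these theorems from the following statement (Proposition \ref{key}). For any coherent sheaves $\cM$ on $A$ and $\cN$ on $\hA$,
\begin{equation}\label{intro_key}
H^j\big(A\times\hA,\ (F^e_*\cM\boxtimes\cN)\otimes\cP^{-1}\big)=0\qquad\text{for $j>g$ and $e\gg0$.}
\end{equation}
Because both sheaves are arbitrary, we can replace one of them by a truncation of the transform of the other. By Serre duality, this gives
\[ \Hom(\cT,V^{e*}\cT)=0\qquad\text{and}\qquad\Hom(F^e_*\cS,\cS)=0\qquad\text{for $e\gg0$,} \]
where $\cT=\tau_{<0}\FM_A(\cM)$ and $\cS=\tau_{<0}\FM_{\hA}(\cN)$. So the structure maps in the two theorems of Hacon and Patakfalvi are nilpotent because their iterates lie in groups that vanish. This nilpotence holds in the derived category, which is the form needed for Theorem \ref{B}.

The simplest earlier proof that we know is the one in \cite[Sections 3.1 and 3.2]{Bau25a}. It has four stages before the final formal argument:
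\begin{itemize}
\item a vanishing theorem for twists by transforms of ample line bundles, obtained from Fujita vanishing and base change;
\item an argument on the lowest non-nilpotent degree of a direct system, which settles the case of Cartier modules;
\item two lemmas passing from nilpotence of cohomology sheaves to nilpotence in the derived category;
\item a spectral sequence of crystals, which deduces the case of $V$--modules from that of Cartier modules.
\end{itemize}
Proposition \ref{key} and Corollary \ref{nilp} replace all four. Our proof of Theorem \ref{C} is moreover independent of Theorem \ref{A}, and it does without the test ideals, the Stein factorization and the induction on syzygies of \cite[Section 4]{Bau25a}.

Several ingredients are borrowed. Combining Frobenius, Serre vanishing and the isogeny $\varphi_L$ is the idea of \cite{HP16}, which builds on \cite{Hac04}. The change of variables in Proposition \ref{key} is the one behind \cite[Proposition 3.11]{Muk81}, and the descending induction is the classical one of Serre. Reading a cohomology group on $A\times\hA$ through both projections is also standard, see \cite[Lemma 2.1]{PP11}. What we add is the statement \eqref{intro_key} for two arbitrary sheaves, and its application to truncations. After that, the deductions of Theorems \ref{A} and \ref{B} are condensed forms of Baudin's. In particular the sets $W^i$ and $Z^i$ are his, and the injective $V$--module that defines them comes from \cite{HP22}.

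\subsection{Notations}

\begin{itemize}
\item The base field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral, and points are closed.
\item We fix $s\ge1$ and $q=p^s$. On any $k$--scheme, $F$ is the $s$--th iterate of the absolute Frobenius.
\item The bundle $\cP$ on $A\times\hA$ is normalized, and $\cP_\alpha=\cP|_{A\times\alpha}$. We trivialize $\omega_A$ and $\omega_{\hA}$.
\item The projections of a product are $p_1$ and $p_2$. The functor $\cM\boxtimes\cN=p_1^*\cM\otimes p_2^*\cN$ is exact in each variable.
\item A \emph{complex} on a variety is an object of its bounded derived category of coherent sheaves. Its cohomology sheaves are denoted $\cH^i$, and its truncation to negative degrees $\tau_{<0}$. We put $\Tor_i(\cK,k(\alpha))=\cH^{-i}(\cK\otimes^Lk(\alpha))$.
\end{itemize}

\section{Preliminaries}

\subsection{Cartier modules, $V$--modules and crystals}

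The dual of the relative Frobenius $A\to A^{(q)}$ is an isogeny $\hA^{(q)}\to\hA$. As $k$ is perfect, the projection $\hA^{(q)}\to\hA$ is an isomorphism of schemes, and through it we view this isogeny as an endomorphism $V$ of the scheme $\hA$, the \emph{Verschiebung}. It is finite and flat, it sends a point $\alpha$ to $q\alpha$, and it is \'etale exactly when $A$ is ordinary.

A \emph{Cartier module} is a coherent sheaf $\cM$ with a map $\theta\colon F_*\cM\to\cM$. A \emph{$V$--module} is a coherent sheaf $\cN$ on $\hA$ with a map $\theta\colon\cN\to V^*\cN$. Morphisms are required to commute with $\theta$. Iteration gives maps $\theta^e\colon F^e_*\cM\to\cM$ and $\theta^e\colon\cN\to V^{e*}\cN$, and a module is \emph{nilpotent} if some $\theta^e$ vanishes. The categories of \emph{Cartier crystals} and \emph{$V$--crystals} are the Serre quotients by the nilpotent modules.

Allowing complexes in place of sheaves, with $\theta$ a map in the derived category, defines \emph{Cartier complexes} and \emph{$V$--complexes}. Since $F_*$ and $V^*$ are exact, their truncations and cohomology sheaves inherit the structure.

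For a Cartier module $\cM$ on a proper variety $X$, we let $H^i_{ss}(X,\cM)$ be the image of $H^i(X,F^e_*\cM)\to H^i(X,\cM)$ for $e\gg0$.

\subsection{The Fourier--Mukai transform}

For complexes $\cM$ on $A$ and $\cN$ on $\hA$, set
\[ \FM_A(\cM)\coloneqq Rp_{2*}R\HHom(p_1^*\cM,\cP[g]),\qquad \FM_{\hA}(\cN)\coloneqq Rp_{1*}R\HHom(p_2^*\cN,\cP[g]). \]

\begin{thm}[{\cite[Theorem 2.2, (3.4) and (3.8)]{Muk81}, in the form of \cite{Sch22}}]\label{mukai}
The functors $\FM_A$ and $\FM_{\hA}$ are mutually inverse contravariant exact equivalences. For an isogeny $f\colon A\to B$ with dual $\widehat f$, we have $\FM_B\circ f_*\cong\widehat f^{\,*}\circ\FM_A$.
\end{thm}

Taking for $f$ the relative Frobenius gives $\FM_A\circ F_*\cong V^*\circ\FM_A$. Hence $\FM_A$ is a contravariant equivalence from Cartier complexes to $V$--complexes, with inverse $\FM_{\hA}$. Both functors send $\theta^e$ to $\theta^e$, so they preserve nilpotence.

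We need two formal consequences of the definition. First, base change and Serre duality on $A$ give natural isomorphisms
\begin{equation}\label{fibre}
\Tor_i(\FM_A(\cM),k(-\alpha))\cong H^i(A,\cM\otimes\cP_\alpha)^\vee .
\end{equation}
By Nakayama's lemma, the transform of a sheaf therefore lies in degrees $\le0$, and the same goes for $\FM_{\hA}$. For a sheaf $\cM$, the case $i=0$ then shows that
\begin{equation}\label{support}
-\alpha\in\Supp\cH^0\FM_A(\cM)\iff H^0(A,\cM\otimes\cP_\alpha)\neq0 .
\end{equation}
Second, for complexes $\cM$ and $\cN$ put
\[ \bH^j(\cM,\cN)\coloneqq H^j\big(A\times\hA,\ (\cM\boxtimes\cN)\otimes\cP^{-1}\big). \]
By adjunction, $\Hom(\cN,\FM_A(\cM))$ and $\Hom(\cM,\FM_{\hA}(\cN))$ both equal $\Hom(\cM\boxtimes\cN,\cP[g])$. Serre duality on $A\times\hA$, which has dimension $2g$, thus gives
\begin{equation}\label{pairing}
\Hom(\cN,\FM_A(\cM))\ \cong\ \bH^g(\cM,\cN)^\vee\ \cong\ \Hom(\cM,\FM_{\hA}(\cN)).
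\end{equation}

\section{Generic vanishing}

\subsection{Serre vanishing for the Poincar\'e bundle}

\begin{prop}\label{key}
Let $\cM$ and $\cN$ be coherent sheaves on $A$ and $\hA$ respectively. Then $\bH^j(F^e_*\cM,\cN)=0$ for all $j>g$ and $e\gg0$.
\end{prop}

\begin{proof}
Let $L$ be an ample line bundle on $\hA$, and let $m$ be the addition of $\hA$. The isogeny $\varphi=\varphi_L\colon\hA\to A$ is characterized by
\[ (\varphi\times\id)^*\cP\cong m^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1}, \]
see \cite[\S13]{Mum70}. Suppose first that $\cN=L^{-1}$ and $\cM=\varphi_*\cG$ with $\cG$ coherent. Then $F^e_*\cM=\varphi_*F^e_*\cG$, and
\begin{align*}
\bH^j(F^e_*\cM,L^{-1})&\cong H^j\big(\hA\times\hA,\ p_1^*(F^e_*\cG\otimes L)\otimes m^*L^{-1}\big)\\
&\cong\bigoplus_{b=0}^{g}H^{j-b}\big(\hA,F^e_*(\cG\otimes L^{q^e})\big)\otimes H^b(\hA,L^{-1}).
\end{align*}
The first line is the projection formula. The second is the K\"unneth formula, which applies because $(p_1,m)$ is an automorphism of $\hA\times\hA$. If $j>g$, then $j-b>0$ in every term, so the sum is zero for $e\gg0$ by Serre vanishing.

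In general, choose $L$ so that there is a surjection $\cN'\coloneqq(L^{-1})^{\oplus r}\to\cN$. The sheaf $\cM'\coloneqq\HHom(\varphi_*\cO_{\hA},\cM)$ is a $\varphi_*\cO_{\hA}$--module, hence of the form $\varphi_*\cG$. Evaluation at $1$ maps $\cM'$ onto $\cM$, since $\varphi$ is finite and faithfully flat, so that $\cO_A$ is locally a direct summand of $\varphi_*\cO_{\hA}$.

We conclude by descending induction on $j$, the case $j>2g$ being trivial. The statement in degree $j+1$, applied to the kernels of these two surjections, shows that both maps
\[ \bH^j(F^e_*\cM',\cN')\longrightarrow\bH^j(F^e_*\cM,\cN')\longrightarrow\bH^j(F^e_*\cM,\cN) \]
are surjective for $e\gg0$. The first group vanishes for $e\gg0$ by the special case.
\end{proof}

\begin{cor}\label{nilp}
With $\cM$ and $\cN$ as above, let $\cT=\tau_{<0}\FM_A(\cM)$ and $\cS=\tau_{<0}\FM_{\hA}(\cN)$. Then
\[ \Hom(\cT,V^{e*}\cT)=0\qquad\text{and}\qquad\Hom(F^e_*\cS,\cS)=0\qquad\text{for $e\gg0$.} \]
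In particular, if $\cM$ is a Cartier module, then $\cT$ is a nilpotent $V$--complex. If $\cN$ is a $V$--module, then $\cS$ is a nilpotent Cartier complex.
\end{cor}

\begin{proof}
A map from a complex in negative degrees to a complex $\cK$ factors uniquely through $\tau_{<0}\cK$. Together with \eqref{pairing}, this gives
\begin{align*}
\Hom(\cT,V^{e*}\cT)&\cong\Hom(\cT,\FM_A(F^e_*\cM))\cong\bH^g(F^e_*\cM,\cT)^\vee,\\
\Hom(F^e_*\cS,\cS)&\cong\Hom(F^e_*\cS,\FM_{\hA}(\cN))\cong\bH^g(F^e_*\cS,\cN)^\vee.
\end{align*}
Each of $\cT$ and $\cS$ is an iterated extension of finitely many shifted sheaves $\cG[i]$ with $i>0$. Such a piece contributes $\bH^{g+i}(F^e_*\cM,\cG)$, respectively $\bH^{g+i}(F^e_*\cG,\cN)$, which is zero for $e\gg0$ by Proposition \ref{key}.
\end{proof}

\begin{rem}
Passing to cohomology sheaves recovers \cite[Corollary 3.1.4]{HP16} and \cite[Theorem 5.2]{HP22}. The order of nilpotence is bounded in terms of the underlying sheaf alone.
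\end{rem}

\subsection{The equivalence between Cartier crystals and $V$--crystals}

Write $\Phi=\cH^0\FM_A$ and $\Psi=\cH^0\FM_{\hA}$. These functors exchange Cartier modules and $V$--modules, and they preserve nilpotence.

\begin{proof}[Proof of Theorem \ref{B}]
An exact sequence $0\to\cM_1\to\cM_2\to\cM_3\to0$ of Cartier modules yields an exact sequence of $V$--modules
\[ \cH^{-1}\FM_A(\cM_1)\to\Phi(\cM_3)\to\Phi(\cM_2)\to\Phi(\cM_1)\to0, \]
whose first term is nilpotent by Corollary \ref{nilp}. So $\Phi$ is exact as a functor to $V$--crystals. It kills nilpotent modules, hence factors through Cartier crystals \cite[Tag 02MS]{Stacks}.

For a Cartier module $\cM$, apply $\FM_{\hA}$ to the truncation triangle
\begin{equation}\label{triangle}
\cT\to\FM_A(\cM)\to\Phi(\cM)\to\cT[1].
\end{equation}
Since $\FM_{\hA}\FM_A(\cM)\cong\cM$, we get a natural exact sequence of Cartier modules
\[ \cH^{-1}\FM_{\hA}(\cT)\to\Psi\Phi(\cM)\to\cM\to\cH^0\FM_{\hA}(\cT). \]
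The complex $\cT$ is nilpotent by Corollary \ref{nilp}, hence so are the outer terms. Thus $\Psi\Phi(\cM)\to\cM$ is an isomorphism of crystals.

Now exchange the roles of $A$ and $\hA$, and use the other half of Corollary \ref{nilp}. The same two arguments show that $\Psi$ descends to crystals, and that the natural map $\Phi\Psi(\cN)\to\cN$ is an isomorphism of crystals.
\end{proof}

\subsection{Cohomological support loci}

For a coherent sheaf $\cG$ on $\hA$, put
\[ D^i(\cG)\coloneqq\{\alpha\in\hA\mid\Tor_i(\cG,k(-\alpha))\neq0\}=-\bigcup_{j\ge i}\Supp\EExt^j(\cG,\cO_{\hA}). \]
The two descriptions agree because $\hA$ is regular: both say that the stalk $\cG_{-\alpha}$ is nonzero of projective dimension at least $i$. The second one shows that $D^i(\cG)$ is closed of codimension at least $i$, and that it decreases with $i$. As $V$ is flat, it also shows that $D^i(V^{e*}\cG)=(q^e)^{-1}D^i(\cG)$.

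\begin{proof}[Proof of Theorem \ref{A}]
The kernels of the maps $\theta^e$ on $\Phi(\cM)$ stabilize to a nilpotent submodule. Let $\cN$ be the quotient. Its structure map $\cN\to V^*\cN$ is injective, and we call its cokernel $\cC$. The functors $\varinjlim_e\Tor_i(V^{e*}(-),k(-\alpha))$ take triangles of $V$--complexes to long exact sequences, and they vanish on nilpotent $V$--complexes. So \eqref{fibre}, \eqref{triangle} and Corollary \ref{nilp} give
\begin{equation}\label{limit}
\varprojlim_e H^i(A,F^e_*\cM\otimes\cP_\alpha)\cong\Big(\varinjlim_e\Tor_i(V^{e*}\cN,k(-\alpha))\Big)^\vee .
\end{equation}
The $e$--th term of the direct system is nonzero exactly when $q^e\alpha\in D^i(\cN)$. By the long exact sequence of $\Tor$, it injects into the next term if $q^e\alpha\notin D^{i+1}(\cC)$.

The closed set $Y^i\coloneqq\bigcap_{e\ge0}(q^e)^{-1}D^i(\cN)$ satisfies $q(Y^i)\subseteq Y^i$, so the closed sets $q^n(Y^i)$ decrease and stabilize. Define
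\[ W^i\coloneqq q^n(Y^i)\quad(n\gg0),\qquad Z^i\coloneqq W^i\cap D^{i+1}(\cC). \]
Since $W^i\subseteq D^i(\cN)$, parts \eqref{A1}, \eqref{A2} and \eqref{A3} hold by construction, and \eqref{A4} follows from \eqref{support}.

If the direct limit in \eqref{limit} is nonzero, so are all its terms with $e\gg0$. Then some $q^e\alpha$ lies in $Y^i$, and $q^{e+n}\alpha\in W^i$. Conversely, suppose that some $q^e\alpha$ lies in $W^i$ and that $\alpha\notin\widetilde{Z^i}$. Then $q^e\alpha\in W^i\setminus Z^i$ for all $e\gg0$. The terms are therefore eventually nonzero with injective transition maps, and the limit is nonzero. This proves \eqref{A5}.

The claim about very general points follows, because $\widetilde{Z^i}$ lies in the countable union of the sets $(q^e)^{-1}Z^i$, each of codimension greater than $i$.

For the last claim we use, as do \cite{HP22} and \cite{Bau25a}, a result of Pink and Roessler \cite[Theorem 3.1]{PR04}: in an abelian variety with no supersingular isogeny factor, an irreducible closed set $W$ with $p^nW=W$ for some $n\ge1$ is a translate of an abelian subvariety. It applies to $\hA$, which is isogenous to $A$. By \eqref{A3}, multiplication by $q$ permutes the components of $W^i$. So each of them is fixed by some $q^n$, and has the form $\alpha+B$ with $B$ an abelian subvariety. Then $(q^n-1)\alpha\in B$, and as $B$ is divisible we may choose $\alpha$ with $(q^n-1)\alpha=0$.
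\end{proof}

\section{Effectivity of $\omega_X$ in maximal Albanese dimension}

For Theorem \ref{C}, we only need Corollary \ref{nilp} near the origin of $\hA$.

\begin{prop}\label{local}
Let $\cM$ be a Cartier module on $A$ such that $H^d_{ss}(A,\cM)\neq0$ for some $d$. Then $H^0(A,\cM)\neq0$. If $A$ is ordinary, then $H^0_{ss}(A,\cM)\neq0$.
\end{prop}

\begin{proof}
Let $\cK=\FM_A(\cM)$. By \eqref{fibre}, the map induced by $\theta^e$ on $\Tor_i(\cK,k(0))$ has rank $\dim H^i_{ss}(A,\cM)$ for $e\gg0$. If $H^0(A,\cM)=0$, then $\cK=\tau_{<0}\cK$ near $0$ by \eqref{support}. Corollary \ref{nilp} then makes all these ranks zero, a contradiction.

Now let $A$ be ordinary, and let $(R,\fm)$ be the completed local ring of $\hA$ at $0$. Since $V$ is \'etale and fixes $0$, it induces a ring automorphism $\sigma$ of $R$. Represent $\cK$ over $R$ by a minimal complex $E_\bullet$ of finite free modules, so that $E_i/\fm E_i=\Tor_i(\cK,k(0))$. Then $\theta$ is represented by a chain map $E_\bullet\to\sigma^*E_\bullet$, that is, by a $\sigma^{-1}$--semilinear endomorphism $u$ of $E_\bullet$.

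By Fitting's lemma, each finite length module $E_i/\fm^nE_i$ is the direct sum of the image and the kernel of a large power of $u$. These are submodules because $\sigma$ is bijective, and the decompositions are compatible with the differentials and with change of $n$. In the limit we get $E_\bullet=E'_\bullet\oplus E''_\bullet$, with $u$ bijective on $E'_\bullet$ and nilpotent on $E''_\bullet/\fm E''_\bullet$. In particular, $E'_i$ is free of rank $\dim H^i_{ss}(A,\cM)$.

For $i>0$, the action of $u$ on $H_i(E'_\bullet)$ is bijective, and it is nilpotent by Corollary \ref{nilp}. So these groups vanish, and $E'_\bullet$ is the minimal free resolution of $H_0(E'_\bullet)$. As $E'_d\neq0$, this module is nonzero, and therefore $E'_0\neq0$.
\end{proof}

\begin{rem}
For $A$ ordinary, the proof shows that the numbers $\dim H^i_{ss}(A,\cM)$ of any Cartier module are the Betti numbers of a finite $R$--module. Their alternating sum is its rank, and so is non-negative. This inequality is due to Baudin \cite[Proposition E]{Bau25b}, who also proves it by commutative algebra on $V$--modules.
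\end{rem}

Let now $X$ be a normal proper variety of dimension $d$, and take $s=1$. The sheaf $\omega_X$ is the pushforward of $\Omega^d$ from the smooth locus. The Cartier operator $C\colon F_*\omega_X\to\omega_X$ is surjective on that locus, and by definition $S^0(X,\omega_X)=H^0_{ss}(X,\omega_X)$. Moreover $\omega_X$ is the dualizing sheaf of $X$. This means that there is a trace $t\colon H^d(X,\omega_X)\to k$ such that $f\mapsto t\circ H^d(f)$ is a bijection $\Hom(\cG,\omega_X)\to H^d(X,\cG)^\vee$ for every coherent $\cG$ \cite[Duality for Schemes]{Stacks}.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\cG$ be coherent on $X$ and let $j>0$. The sheaf $R^ja_*\cG$ is supported on the points whose fibre has dimension at least $j$. The positive dimensional components of fibres lie in a proper closed subset of $X$, so this support has dimension at most $d-1-j$. Hence $H^{d-j}(A,R^ja_*\cG)=0$, and by Leray the map $H^d(A,a_*\cG)\to H^d(X,\cG)$ is surjective.

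Each $C^e\colon F^e_*\omega_X\to\omega_X$ is nonzero, hence nonzero on $H^d(X,-)$ by duality. By the surjectivity for $\cG=F^e_*\omega_X$, it is also nonzero on $H^d(A,a_*(-))$. Thus $H^d_{ss}(A,a_*\omega_X)\neq0$, and Proposition \ref{local} applied to $a_*\omega_X$ gives both assertions.
\end{proof}

\end{document}
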